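\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[LLT and recurrence for lacunary series]{Local limit theorems and planar recurrence for Hadamard lacunary series}
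\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local (central) limit theorems (LLT) for the sums $S_N(x)=\sum_{j\le N}a_je^{i\la_jx}$ and for their real parts. Here $(\la_j)$ is any sequence of positive reals with Hadamard gaps, and $(a_j)$ is any bounded sequence which is not square summable. We deduce that $(S_N(x))$ is dense in the complex plane for almost every $x$. This settles the planar recurrence problem for lacunary series, which goes back to work of Hawkes and of Anderson and Pitt, and whose one dimensional version was solved by Ullrich and by Grubb and Moore. When $\inf|a_j|>0$ we obtain the LLT down to stretched exponential scales, and a necessary and sufficient condition for $S_N(x)$ to hit a shrinking disc infinitely often.

The proofs adapt two ideas from the theory of the LLT for non-stationary Markov shifts: conditioning on the future, and contracting blocks. There is no underlying shift in our setting, and the conditioning is replaced by averaging over approximate periods of the higher frequencies.
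\end{abstract}
\maketitle

\section{Introduction}

Lacunary trigonometric series are among the oldest examples of weakly dependent sequences. Under the Hadamard gap condition $\la_{j+1}/\la_j\ge q>1$, the functions $\cos\la_jx$ obey the central limit theorem (CLT) \cite{SZ}, the law of the iterated logarithm \cite{EG} and an almost sure invariance principle \cite{PS}; see \cite{ABT} for a survey. These results describe the partial sums on scales which grow with the number of terms. On other scales the arithmetic of the frequencies can change the answer, as it does for large deviations \cite{AGKPR}. The present paper is about bounded and shrinking scales.

The basic question on these scales is recurrence. A planar random walk with independent, uniformly distributed directions and unit steps visits every disc. Is the same true, for almost every $x$, of
$$
S_N(x)=\sum_{j=1}^N a_je^{i\la_jx}
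$$
when $a_j=1$, or more generally when $(a_j)$ is bounded and $\sum|a_j|^2=\infty$? Hawkes \cite{Haw} treated frequencies with much larger gaps. Anderson and Pitt \cite{AP} made a systematic study of recurrence for lacunary series, including the planar series with $\la_j=a^j$. For the real parts the problem was solved by Ullrich \cite{Ul} and, for all bounded coefficients, by Grubb and Moore \cite{GM}. As far as we know, the planar problem for general Hadamard sequences has remained open even for $a_j=1$. The plane is the critical dimension. An invariance principle with a polynomial error cannot detect returns to a fixed disc, and the changes of sign which force returns on the line have no counterpart.

The natural tool is the local limit theorem (LLT). If $\la_j=a^j$ with an integer $a\ge2$ and $a_j=1$, then $S_N$ is a Birkhoff sum of an expanding map and spectral methods apply \cite{RE,GH}. If the ratios $\la_{j+1}/\la_j$ are bounded integers, then $\Re S_N$ is generated by a sequence of expanding maps, which is the setting of Dolgopyat and Hafouta \cite{DH}. For general Hadamard sequences the closest result we know is due to Delbaen and Hovhannisyan \cite{DeH}. They prove an LLT for triangular arrays $\sum_{j\le N}a_{j,N}\cos\la_jx$ with $N^{1+\ve}\max_j|a_{j,N}|^3\to0$, where the exponent $3$ can be replaced by $4$ if $q>2$. This condition excludes the partial sums of any fixed nonzero series.

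In this paper we prove the LLT, on the line and in the plane, for all Hadamard sequences and all bounded coefficients which are not square summable. We then answer the recurrence question affirmatively. The number $q>1$ is arbitrary, the frequencies need not be integers, and nothing is assumed about their arithmetic or about the growth rate of the variance.

\subsection{Outline of the proof}
Our starting point is the approach of Hafouta \cite{Haf} to the LLT for Markov shifts, which builds on \cite{DH,DS}. There one conditions the exponential of a partial sum on the future. This produces regular functions, and the characteristic function loses a fixed factor on each \emph{contracting block} of indices.

When $\la_j=2^j$, conditioning on $(e^{i\la_jx})_{j>k}$ means averaging over the common periods of these functions. For general frequencies the conditioning is useless, since two incommensurable frequencies already determine $x$. We average instead over a translation which is an \emph{approximate} period of all the terms above a block, but not of the block itself. The averaged functions stay Lipschitz on the right scale, and their $L^2$ norms contract on each such block (Proposition \ref{P:blocks}). The translations are found in Bohr sets.

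Two more ingredients are needed. The first is a factorization in the Wiener algebra, which controls the characteristic function near the origin (Proposition \ref{P:small}). The second is needed because, for general coefficients, the contracting blocks give decay with no rate, which is not enough for Fourier inversion. We show that the local law of the last terms decouples from the sum of the earlier ones (Lemma \ref{L:dec}). Applying this first in $L^2$ and then in $L^1$ turns decay with no rate into the LLT.

Several devices are borrowed from elsewhere. The use of Bohr sets in place of subgroups is standard in additive combinatorics \cite{Bo}, and gaining in $L^2$ from cancellation between two terms is in the spirit of \cite{Do}. Proposition \ref{P:small} refines the product method of \cite{SZ} by means of the usual recursion for hard-core partition functions (cf.\ \cite{SS}). The passage from the LLT to recurrence is the classical second moment method \cite{KS}. None of the theorems in these papers is used in our proofs.

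\section{Preliminaries and main results}

\subsection{The setup and standing assumptions}
\begin{assumption}\label{A1}
The $\la_j$ are positive real numbers, and $\la_{j+1}\ge q\la_j$ for some $q>1$ and all $j$.
\end{assumption}
\begin{assumption}\label{A2}
The $a_j$ are complex numbers with $|a_j|\le1$, and $V_N:=\sum_{j\le N}|a_j|^2\to\infty$.
\end{assumption}
The bound $1$ is only a normalization. We treat the line and the plane together. For $d=2$ we identify $\bbR^2$ with $\bbC$ and put $W_N=S_N$, and for $d=1$ we put $W_N=\Re S_N$. Given a bounded interval $I$ of positive length, $\bbP_I$ and $\bbE_I$ refer to the normalized Lebesgue measure on $I$.

\subsection{Main results: local limit theorems and recurrence}

\begin{theorem}\label{T:LLT}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and let $d\in\{1,2\}$. For every interval $I$ and every compactly supported Riemann integrable $g:\bbR^d\to\bbR$,
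$$
\lim_{N\to\infty}\ \sup_{u\in\bbR^d}\left|(\pi V_N)^{d/2}\,\bbE_I[g(W_N-u)]-e^{-|u|^2/V_N}\int g\right|=0.
$$
\end{theorem}

\begin{theorem}\label{T:rec}
Under Assumptions \ref{A1} and \ref{A2}, the sequence $(S_N(x))_{N\ge1}$ is dense in $\bbC$ for almost every $x\in\bbR$.
\end{theorem}

\begin{corollary}\label{C:rad}
Suppose in addition that the $\la_j$ are integers and $a_j\to0$. Then $f(z)=\sum a_jz^{\la_j}$ maps almost every radius of the unit disc onto a dense subset of $\bbC$.
\end{corollary}

When the coefficients are bounded away from zero we can go far below the unit scale.

\begin{theorem}\label{T:fine}
In the situation of Theorem \ref{T:LLT}, suppose that $\inf_j|a_j|>0$. Then, uniformly in $\exp(-N^{1/6})\le r\le1$,
$$
\lim_{N\to\infty}\ \sup_{u\in\bbR^d}\left|\frac{(\pi V_N)^{d/2}}{r^d}\,\bbE_I\left[g\Big(\frac{W_N-u}r\Big)\right]-e^{-|u|^2/V_N}\int g\right|=0.
$$
\end{theorem}

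\begin{theorem}\label{T:test}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and $\inf_j|a_j|>0$. Let $z\in\bbC$ and let $(r_N)$ be positive and non-increasing. Then the set
$$
\{x\in\bbR:\ |S_N(x)-z|<r_N\text{ for infinitely many }N\}
$$
has measure zero if $\sum r_N^2/N<\infty$, and has full measure if $\sum r_N^2/N=\infty$.
\end{theorem}

In particular, in this case almost every $x$ satisfies $\liminf(\log N)^{1/2}|S_N(x)|=0$, while $(\log N)^{1/2+\ve}|S_N(x)|\to\infty$ for each $\ve>0$. We do not claim that the exponent $1/6$ in Theorem \ref{T:fine} is optimal.

\subsection{An overview: which obstructions remain}
For Markov shifts the LLT can fail because of a lattice, a coboundary, or summability of the variances \cite{Haf}. Theorem \ref{T:LLT} says that for lacunary series with bounded coefficients only the last obstruction exists. It is a genuine one: for integer frequencies and $\sum|a_j|^2<\infty$ the series converges almost everywhere, by a classical theorem of Kolmogorov (see \cite{ABT}). So a Hadamard power series with bounded coefficients either converges almost everywhere on the unit circle, or has dense partial sums almost everywhere on it.

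\section{Some consequences of the gap condition}

\subsection{Notation}
We will rescale $x$ and delete terms, so from now on $q$ is fixed but the frequencies are not. Put $\ka=1-1/q$ and $C_0=4/\ka$, and fix an integer $D\ge1$ with $4q^{-D}\le\ka^2$.

A \emph{polynomial} is a finite sum $P=\sum_jX_j$, where $X_j(x)=\Re(c_je^{i\la_jx})$ and the positive frequencies satisfy $\la_{j+1}\ge q\la_j$. We write
$$
\gamma(P)=\max_j|c_j|,\qquad v(P)=\sum_j|c_j|^2,\qquad v_*(P)=\sum_{\la_j\ge1}|c_j|^2 .
$$
If all the frequencies are at most $\La$, then $\Lip(P)\le\gamma(P)\La/\ka$.

A \emph{lacunary sum} $W$ is a finite sum $\sum a_je^{i\la_jx}$ (if $d=2$) or its real part (if $d=1$), with such frequencies and with $|a_j|\le1$. We put $V(W)=\sum_{\la_j\ge1}|a_j|^2$. For $t\in\bbR^d\subset\bbC$, the scalar product $t\cdot W$ is a polynomial with $c_j=\bar ta_j$. Thus $\gamma(t\cdot W)\le|t|$ and $v_*(t\cdot W)=|t|^2V(W)$.

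A \emph{weight} is a non-negative Schwartz function $w$ on $\bbR$ with integral $1$. The symbols $\bbE$ and $\bbP$ refer to $w(x)dx$. Constants depend only on $q$ and $w$, and on any parameters shown as subscripts. With $\tau_sG(x)=G(x+s)$ we have
\begin{equation}\label{shift}
|\bbE[\tau_sG]-\bbE[G]|\le C|s|\,\|G\|_\infty .
\end{equation}
Fix a weight $K$ whose Fourier transform is supported in $[-1,1]$, and define the local average
$$
M_\La G(x)=\int G(x+y/\La)K(y)\,dy .
$$
Applying \eqref{shift} to $HG$ shows that, if $|H|\le1$, then
\begin{equation}\label{local}
|\bbE[HG]-\bbE[H\,M_\La G]|\le C\|G\|_\infty\,\frac{1+\Lip(H)}{\La}.
\end{equation}

Let $\cA$ be the Banach algebra of functions $F=\sum_{\omega\in\bbR}F_\omega e^{i\omega x}$ with $\|F\|_\cA=\sum|F_\omega|<\infty$. Put
$$
[F]_\La=\sup_{\xi\in\bbR}\sum_{|\omega-\xi|\le\La}|F_\omega| .
$$
This norm is non-decreasing in $\La$. Directly from the definitions, for positive integers $m$,
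\begin{equation}\label{wiener}
[FG]_\La\le\|F\|_\cA[G]_\La,\quad [F]_{m\La}\le m[F]_\La,\quad \|M_\La F\|_\cA\le[F]_\La,\quad \|e^{iP}\|_\cA\le e^{\sum|c_j|}.
\end{equation}
Finally, $\hat g(t)=\int e^{-it\cdot z}g(z)dz$, and $\cH$ is the space of Schwartz functions on $\bbR^d$ with compactly supported Fourier transform.

\subsection{Local moments}
\begin{lemma}\label{L:mom}
(i) If all the frequencies of $P$ are at least $C_0\La$, then $M_\La(P^2)=v(P)/2$ and $M_\La(P^4)\le Cv(P)^2$.

(ii) Let $W$ be a lacunary sum, and let $z_0$ be the value at $0$ of its part with frequencies less than $1$. Then $\int|W(y)-z_0|^4K(y)dy\le C(1+V(W))^2$.
\end{lemma}
\begin{proof}
(i) Write $P^2=v(P)/2+\sum_jU_j$, where $U_j=X_j^2-|c_j|^2/2+2X_j\sum_{k<j}X_k$. The frequencies of $U_j$ satisfy $\ka\la_j\le|\omega|\le2\la_j$. Hence $M_\La U_j=0$, which is the first claim. Applying it to $\sum_{k<j}X_k$ gives $M_\La(U_j^2)\le C|c_j|^2v(P)$. If $j-k\ge D$, the frequencies of $U_jU_k$ have modulus at least $\ka\la_j/2>\La$, so $M_\La(U_jU_k)=0$. Therefore $M_\La\big((\sum U_j)^2\big)\le2D\sum M_\La(U_j^2)\le Cv(P)^2$.

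(ii) The terms with $\la_j<1$ contribute at most $|y|/\ka$ to $|W(y)-z_0|$. There are $O(1)$ terms with $1\le\la_j<C_0$. Part (i) with $\La=1$ applies to each coordinate of the rest.
\end{proof}

\subsection{Approximate periods}
Let $\langle y\rangle$ be the distance from $y$ to $2\pi\mathbb Z$. For a finite set $E\subset\bbR$ and $0<\ve\le1$ define the Bohr set
$$
\cB(E,\ve)=\{s\in[-\ve,\ve]:\ \langle\la s\rangle\le\ve\text{ for all }\la\in E\}.
$$
\begin{lemma}\label{L:Bohr}
(i) The measure of $\cB(E,\ve)$ is at least $\ve(\ve/8)^{|E|}$.

(ii) If $E\subset[1,\infty)$ satisfies the gap condition, then the measure of $\cB(E,1)$ is at most $Ce^{-c|E|}$.
\end{lemma}
\begin{proof}
(i) Divide the circle into at most $8/\ve$ arcs of length at most $\ve$, and classify $s\in[0,\ve]$ by the arcs containing $\la s$, $\la\in E$. Some class has at least the stated measure. Subtracting one of its points moves it into $\cB(E,\ve)$.

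(ii) Put $\mu_0=1$, and choose $\mu_1,\dots,\mu_k\in E$ with $\mu_\ell\ge10\mu_{\ell-1}$ and $k\ge c|E|-1$. The set $\{s:\langle\mu_\ell s\rangle\le1\}$ consists of intervals of length $2/\mu_\ell$. An interval of length $2/\mu_{\ell-1}$ meets at most $\mu_\ell/(\pi\mu_{\ell-1})+2\le0.6\,\mu_\ell/\mu_{\ell-1}$ of them. By induction, $\cB(E,1)$ is covered by intervals of total length at most $2(0.6)^k$.
\end{proof}

\section{The characteristic function near the origin}

\begin{proposition}\label{P:small}
There are $\delta\in(0,1)$ and $C$, depending only on $q$, with the following property. If $P=\sum_{j=1}^nX_j$ is a polynomial with $\gamma=\gamma(P)\le\delta$ and $v=v(P)$, then
$$
\big[e^{iP}-e^{-v/4}\big]_{\la_1}\le C\gamma e^{-v/8}.
$$
\end{proposition}
\begin{proof}
For $j\le0$ put $c_j=0$, $X_j=0$ and $Z_j=1$. For $1\le j\le n$ define
$$
Y_j=iX_j-\tfrac12\big(X_j^2-\tfrac12|c_j|^2\big)-X_j\sum_{j-D<k<j}X_k,\qquad Z_j=Z_{j-1}+Y_jZ_{j-D}.
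$$
Then $\|Y_j\|_\cA\le C|c_j|$, and the frequencies of $Y_j$ satisfy $\ka\la_j\le|\omega|\le2\la_j$. Those of $Z_j$ satisfy $|\omega|\le2\sum_{k\le j}\la_k\le2\la_j/\ka$. By the choice of $D$, the frequencies of $Y_jZ_{j-D}$ lie in the set $\{\ka\la_j/2\le|\omega|\le3\la_j\}$. An interval of length $2\la_1$ meets only $O(1)$ of these sets. Since $Z_m-1=\sum_{j\le m}Y_jZ_{j-D}$, we get $[Z_m-1]_{\la_1}\le C\gamma\max_{j<m}[Z_j]_{\la_1}$. For small $\delta$, induction gives $[Z_m]_{\la_1}\le2$ for all $m$, and hence
\begin{equation}\label{Z}
[Z_n-1]_{\la_1}\le C\gamma .
\end{equation}

Next we compute a logarithm of $Z_n$ in $\cA$. Put $R_j=0$ for $j\le0$, and
$$
R_j=Y_j\prod_{j-D<k<j}(1+R_k)^{-1}.
$$
For small $\delta$, induction shows that $R_j$ is well defined, that $\|R_j\|_\cA\le2\|Y_j\|_\cA\le1/2$, and that $Z_j=\prod_{k\le j}(1+R_k)$. Let $m_j=\max_{j-2D<k\le j}|c_k|$. With errors measured in $\cA$, we have $R_k=iX_k+O(m_j^2)$ for $j-D<k\le j$. Substituting this in the definition of $R_j$ gives
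$$
R_j=Y_j+X_j\sum_{j-D<k<j}X_k+O(m_j^3)=iX_j-\tfrac12X_j^2+\tfrac14|c_j|^2+O(m_j^3).
$$
Consequently
$$
\log(1+R_j)=R_j-\tfrac12R_j^2+O(m_j^3)=iX_j+\tfrac14|c_j|^2+O(m_j^3).
$$
As $\sum m_j^3\le2D\gamma v$, it follows that $e^{iP}=e^{-v/4}e^{G}Z_n$ with $\|G\|_\cA\le C\gamma v$. Thus
$$
e^{iP}-e^{-v/4}=e^{-v/4}\big(e^G(Z_n-1)+e^G-1\big).
$$
By \eqref{wiener} and \eqref{Z}, the norm to be estimated is at most $C\gamma(1+v)e^{C\gamma v-v/4}$. This is at most $C\gamma e^{-v/8}$ when $\delta$ is small.
\end{proof}

The number $\delta$ is fixed from now on. We also fix a non-negative $\Phi\in\cH$ such that $\Phi(z)\ge1$ for $|z|\le2$ and $\hat\Phi$ is supported in $\{|t|\le\delta\}$.

\begin{corollary}\label{C:small}
Let $P$ be a polynomial with $\gamma(P)\le\delta$, and let $P^-$ be its part with frequencies less than $1$. For every $F\in\cA$,
$$
\left|\bbE[Fe^{iP}]-e^{-v_*(P)/4}\,\bbE[Fe^{iP^-}]\right|\le C\|F\|_\cA\,\gamma(P)\,e^{-v_*(P)/8}.
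$$
\end{corollary}
\begin{proof}
The first two derivatives of $P^-$ are bounded by $1/\ka$. So the Fourier transform of $e^{iP^-}w$ is $O((1+|\omega|)^{-2})$, and $|\bbE[e^{iP^-}G]|\le C[G]_1$ for all $G\in\cA$. Take $G=F(e^{i(P-P^-)}-e^{-v_*(P)/4})$ and apply Proposition \ref{P:small}.
\end{proof}

\begin{corollary}\label{C:conc}
(i) If $W$ is a lacunary sum with $V=V(W)\ge1$ and $0\le F\in\cA$, then for all $u\in\bbR^d$,
$$
\bbE\big[F\,\one_{\{|W-u|\le1\}}\big]\le CV^{-d/2}\big(\bbE[F]+\|F\|_\cA V^{-1/2}\big).
$$
(ii) If $d=2$ and the terms of a lacunary sum are divided into two sums $W'$ and $W''$, then for all $u\in\bbC$,
$$
\bbP(|W'-u|\le1,\ |W''|\le2)\le\frac{C}{(1+V(W'))(1+V(W''))}.
$$
\end{corollary}
\begin{proof}
(i) Bound the indicator by $\Phi(W-u)$. By Fourier inversion and Corollary \ref{C:small}, the left side is at most
$$
C\int_{|t|\le\delta}\left(e^{-V|t|^2/4}\,\bbE[F]+\|F\|_\cA|t|e^{-V|t|^2/8}\right)dt .
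$$
(ii) Bound the indicator by $\Phi(W'-u)\Phi(W'')$. For $|t'|,|t''|\le\delta$, Corollary \ref{C:small} bounds $|\bbE[e^{i(t'\cdot W'+t''\cdot W'')}]|$ by $C\exp(-(|t'|^2V(W')+|t''|^2V(W''))/8)$. Now integrate.
\end{proof}

\section{Contracting blocks}

\subsection{Cancellation on a single block}
In the next lemma it matters that the constants do not depend on $T$.

\begin{lemma}\label{L:one}
Let $\beta>0$, $T\ge1$, $0<\eta<1$ and $\La\ge1/\eta$. Let $|H|\le1$ and $\Lip(H)\le\eta\La$. Let $Q$ be a polynomial whose coefficients satisfy
$$
\gamma(Q)\le2T,\qquad \sum_{\la_j\ge C_0T\La/\eta}|c_j|^2\ge\beta .
$$
Then $|\bbE[He^{iQ}]|\le(1-c_\beta)\bbE|H|+C\eta$, where $0<c_\beta<1$.
\end{lemma}
\begin{proof}
Let $Q^+$ be the part of $Q$ with frequencies at least $C_0\La$. Put $s_0=\eta/(T\La)$, and let $Y_s=\tau_sQ^+-Q^+$. This is a polynomial with coefficients $c_j(e^{i\la_js}-1)$.

If $\la s_0\ge2$, the mean of $|e^{i\la s}-1|^2$ over $s\in[0,s_0]$ is at least $1$. So the mean of $v(Y_s)$ is at least $\beta$. Since $v(Y_0)=0$, for any $v_0\in(0,\beta]$ we can find $s\in[0,s_0]$ such that $Y=Y_s$ has $v(Y)=v_0$.

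For this $s$ we have $\tau_sH=H+O(\eta)$ and $\tau_sQ=Q+Y+O(\eta)$, because $\Lip(Q-Q^+)\le2TC_0\La/\ka$. By \eqref{shift} and then \eqref{local},
$$
|\bbE[He^{iQ}]|\le\left|\bbE\left[He^{iQ}\,\frac{1+e^{iY}}2\right]\right|+C\eta\le\bbE\Big[|H|\,M_\La|\cos(Y/2)|\Big]+C\eta .
$$
Now $|\cos(Y/2)|\le\frac12(1+\cos^2(Y/2))\le1-Y^2/8+Y^4/96$. Lemma \ref{L:mom} gives $M_\La|\cos(Y/2)|\le1-v_0/16+Cv_0^2$, and it remains to take $v_0$ small.
\end{proof}

\subsection{Averaging over approximate periods}
Given $T\ge1$ and $0<\eta<1$, put
$$
\Delta=\Delta(T,\eta)=\left\lceil\log_q\big(8T^2\ka^{-2}\eta^{-2}\big)\right\rceil .
$$
\begin{definition}\label{D:block}
Let $P$ be a polynomial with $\gamma(P)\le T$. An interval of indices $(k,k']$ with $\la_k\ge1$ is a \emph{contracting block}, with parameters $T,\eta,\beta$, if there is $s\in[-\eta,\eta]$ such that
\begin{equation}\label{block}
\sum_{j>k'}|c_j|\,|e^{i\la_js}-1|\le\eta\qquad\text{and}\qquad\sum_{k+\Delta\le j\le k'}|c_j|^2|e^{i\la_js}-1|^2\ge\beta .
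\end{equation}
\end{definition}

\begin{proposition}\label{P:blocks}
Let $k_0<k_1<\dots<k_L$, where $k_L$ is the last index of $P$. If all the blocks $(k_{\ell-1},k_\ell]$ are contracting, then
$$
\sup_{\xi\in\bbR}\left|\bbE[e^{iP(x)+i\xi x}]\right|\le e^{-c_\beta L}+C_\beta L\sqrt\eta .
$$
\end{proposition}
\begin{proof}
Let $P_0$ be the sum of the terms with $j\le k_0$. Let $P_\ell$ be the sum over the $\ell$-th block, and $P_{>\ell}$ the sum over $j>k_\ell$. Let $s_\ell$ satisfy \eqref{block} for the $\ell$-th block. Define
$$
h_0=e^{iP_0},\qquad f_\ell=e^{iP_\ell}h_{\ell-1},\qquad h_\ell=\tfrac12\big(f_\ell+e^{i\xi s_\ell}\tau_{s_\ell}f_\ell\big).
$$
The map $h_{\ell-1}\mapsto h_\ell$ plays the role of the twisted transfer operator. By induction, $|h_\ell|\le1$ and $\Lip(h_\ell)\le T\sum_{j\le k_\ell}\la_j\le T\la_{k_\ell}/\ka$.

Put $\alpha_\ell=\bbE[h_\ell e^{iP_{>\ell}+i\xi x}]$. We need to bound $\alpha_0$. We have $\alpha_{\ell-1}=\bbE[f_\ell e^{iP_{>\ell}+i\xi x}]$. Translating this integrand by $s_\ell$, and using \eqref{shift} and the first condition in \eqref{block}, we get $\alpha_\ell=\alpha_{\ell-1}+O(\eta)$. Therefore
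\begin{equation}\label{alpha}
|\alpha_0|\le(\bbE|h_L|^2)^{1/2}+CL\eta .
\end{equation}

Let $H=\overline{h_{\ell-1}}\,\tau_{s_\ell}h_{\ell-1}$ and $Q=\tau_{s_\ell}P_\ell-P_\ell$. Expanding the square and using \eqref{shift},
$$
\bbE|h_\ell|^2\le\tfrac12\bbE|h_{\ell-1}|^2+\tfrac12|\bbE[He^{iQ}]|+C\eta,\qquad \bbE|H|\le\bbE|h_{\ell-1}|^2+C\eta .
$$
Take $\La=2T\la_{k_{\ell-1}}/(\ka\eta)$. Then $\La\ge1/\eta$ and $\Lip(H)\le\eta\La$. By the choice of $\Delta$, we have $\la_j\ge C_0T\La/\eta$ for $j\ge k_{\ell-1}+\Delta$. So the second condition in \eqref{block} allows us to apply Lemma \ref{L:one}, and
$$
\bbE|h_\ell|^2\le(1-c_\beta/2)\,\bbE|h_{\ell-1}|^2+C\eta .
$$
Iterating gives $\bbE|h_L|^2\le(1-c_\beta/2)^L+C_\beta\eta$. We insert this in \eqref{alpha} and rename the constants.
\end{proof}

\subsection{Coefficients bounded away from zero}
An approximate period of the higher frequencies may be forced to be one for the next block too. The following proof shows that this cannot persist for long.

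\begin{proposition}\label{P:quant}
Let $b>0$. Let $P$ be a polynomial with exactly $m$ frequencies in $[1,\infty)$, all of whose coefficients satisfy $b\le|c_j|\le\exp(m^{1/5})$. Then for every $F\in\cA$,
$$
|\bbE[Fe^{iP}]|\le C_b\|F\|_\cA\exp(-c_bm^{1/5}).
$$
\end{proposition}
\begin{proof}
We may assume that $F(x)=e^{i\xi x}$ and that $m$ is large. Number the terms so that the frequencies in $[1,\infty)$ are $\la_1,\dots,\la_m$. Put
$$
L=\lceil m^{1/5}\rceil,\qquad T=e^L,\qquad \eta=e^{-L},\qquad J=\lceil mT/\eta\rceil .
$$
Then $\Delta=O(L)$ and $\log J=O(L)$.

Start with $E_1=\emptyset$. For $\ell=1,\dots,L$ let $\cB_\ell=\cB(E_\ell,J^{-\ell})$. Let $p_\ell$ be the largest index such that $\langle\la_{p_\ell}s_\ell\rangle>1$ for some $s_\ell\in\cB_\ell$, and put
$$
E_{\ell+1}=E_\ell\cup\{\la_j:\ p_\ell-\Delta<j\le p_\ell\}.
$$
Since $|E_\ell|\le L\Delta$, Lemma \ref{L:Bohr}(i) shows that $\cB_\ell$ has measure at least $e^{-CL^4}$. As $L^4=o(m)$, Lemma \ref{L:Bohr}(ii) shows that $\cB_\ell$ is not contained in $\cB(\{\la_j:j>m/2\},1)$. Hence $p_\ell$ exists and $p_\ell>m/2$.

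We claim that for $1\le\ell<L$,
\begin{equation}\label{nest}
\langle\la_js\rangle\le1/J\qquad\text{whenever }s\in\cB_{\ell+1}\text{ and }j>p_\ell-\Delta .
\end{equation}
If $j\le p_\ell$, this holds because $\la_j\in E_{\ell+1}$. Let $j>p_\ell$. The points $s,2s,\dots,Js$ belong to $\cB_\ell$, so $\langle k\la_js\rangle\le1$ for $1\le k\le J$. In particular $y=\langle\la_js\rangle\le1$. If $Jy>1$, the first $k$ with $ky>1$ would satisfy $ky\le2<\pi$, and then $\langle k\la_js\rangle=ky>1$. This proves \eqref{nest}.

It follows that $p_{\ell+1}\le p_\ell-\Delta$. Put $p_0=m+\Delta$, and consider the $L$ adjacent blocks $(p_\ell-\Delta,\,p_{\ell-1}-\Delta]$. For the $\ell$-th of them use $s=s_\ell$, noting that $|s_\ell|\le1/J\le\eta$. The first sum in \eqref{block} is empty if $\ell=1$, and otherwise it is at most $mT/J\le\eta$ by \eqref{nest}. The second sum contains the term $j=p_\ell$, which is at least $b^2(2-2\cos1)\ge b^2/2$. So Proposition \ref{P:blocks} applies with $\beta=b^2/2$.
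\end{proof}

\subsection{General bounded coefficients}
If there are very many small coefficients, useful approximate periods need not exist. We will remove these terms first, by means of Proposition \ref{P:small}.

\begin{lemma}\label{L:split}
Let $(Q_n)$ be polynomials with $\sup_nv(Q_n)<\infty$, and let $\theta>0$. Along a subsequence, the terms of $Q_n$ can be divided into three polynomials $A_n,B_n,G_n$ such that $A_n$ has a bounded number of terms, $\gamma(B_n)\to0$, and $v(G_n)\le\theta$.
\end{lemma}
\begin{proof}
Let $b_{n,1}\ge b_{n,2}\ge\dots$ be the moduli of the coefficients, followed by zeros. Along a subsequence $b_{n,k}\to b_k$ for every $k$, and $\sum b_k^2<\infty$. Choose $k_0$ with $\sum_{k>k_0}b_k^2<\theta/2$. Let $k_n\to\infty$ so slowly that $\sum_{k_0<k\le k_n}b_{n,k}^2\le\theta$. Put the ranks $k\le k_0$ in $A_n$, the ranks $k_0<k\le k_n$ in $G_n$, and the others in $B_n$. Then $\gamma(B_n)^2\le v(Q_n)/k_n$.
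\end{proof}

\begin{proposition}\label{P:qual}
For every weight and every $T\ge1$,
$$
\lim_{R\to\infty}\ \sup\big\{|\bbE[e^{iP}]|:\ \gamma(P)\le T,\ v_*(P)\ge R\big\}=0 .
$$
\end{proposition}
\begin{proof}
Suppose that $\gamma(P_n)\le T$, $v_*(P_n)\to\infty$ and $|\bbE[e^{iP_n}]|\ge\ve>0$. Take $\beta=1$. Choose $L$, and then $\eta$, so that the bound in Proposition \ref{P:blocks} is less than $\ve/2$. Put $\theta=\ve^2/(16L)$.

Starting from the highest frequency of $P_n$ and moving down, we construct adjacent groups of consecutive terms $Q_{n,1},\dots,Q_{n,L}$. Each is split by Lemma \ref{L:split} as
$$
Q_{n,\ell}=A_{n,\ell}+B_{n,\ell}+G_{n,\ell},
$$
and we pass to a subsequence at each step. Suppose that the first $\ell-1$ groups have been constructed. Let $\nu$ bound the total number of terms in $A_{n,1},\dots,A_{n,\ell-1}$. Let $\cB_n$ be the Bohr set of their frequencies, with radius $\eta/(T(\nu+1))$. By Lemma \ref{L:Bohr}, its measure is at least some $\mu>0$ which does not depend on $n$. Fix
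$$
R>\max\big(8T^2/\mu,\ 8\log(2/\ve)+2+2\Delta T^2\big).
$$
Let $Q_{n,\ell}$ be the shortest next group with $v(Q_{n,\ell})\ge R$. Since $v(Q_{n,\ell})\le R+T^2$, Lemma \ref{L:split} applies to it. The lowest frequency $\La_n$ of $Q_{n,\ell}$ tends to infinity, because the number of frequencies of $P_n$ in $[1,\La_n)$ does.

\smallskip
\emph{Step 1: removing the small terms.} Let $A$, $B$ and $G$ be the sums of $A_{n,k}$, $B_{n,k}$ and $G_{n,k}$ over $k\le\ell$. Put $P_{n,\ell}=P_n-B-G$. By \eqref{local} and Lemma \ref{L:mom} with $\La=\La_n/C_0$,
$$
\bbE|e^{iG}-1|\le\sqrt{L\theta}+o(1)=\ve/4+o(1).
$$
Next, write
$$
e^{i(P_n-G)}-e^{-v(B)/4}e^{iP_{n,\ell}}=HF,\qquad H=e^{i(P_{n,\ell}-A)},\quad F=e^{iA}\big(e^{iB}-e^{-v(B)/4}\big).
$$
We have $\Lip(H)\le T\La_n/\ka$ and $|F|\le2$. The norms $\|e^{iA}\|_\cA$ are bounded in $n$, so $[F]_{\La_n}\to0$ by Proposition \ref{P:small}. By \eqref{local} and \eqref{wiener} with $\La=m\La_n$,
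$$
|\bbE[HF]|\le m[F]_{\La_n}+CT/m
$$
for every positive integer $m$. Hence $\bbE[HF]\to0$. Altogether, for large $n$,
\begin{equation}\label{dust}
e^{-v(B)/4}\,|\bbE[e^{iP_{n,\ell}}]|\ge\ve/2 .
\end{equation}

\smallskip
\emph{Step 2: finding the translation.} By \eqref{dust}, $v(B)\le4\log(2/\ve)$. Let $A'$ be $A_{n,\ell}$ without its $\Delta$ lowest terms, and let $\sum'$ denote summation over the terms of $A'$. Then
$$
v(A')\ge R-4\log(2/\ve)-1-\Delta T^2\ge R/2 .
$$
The number of terms of $A'$ is bounded, and its frequencies and their differences tend to infinity. So
$$
\int_{-1}^1\Big({\sum}'|c_j|^2\cos\la_js\Big)^2ds={\sum}'|c_j|^4+o(1)\le T^2v(A')+o(1).
$$
Thus the set of $s\in[-1,1]$ with $\sum'|c_j|^2\cos\la_js\ge v(A')/2$ has measure at most $8T^2/R+o(1)$. This is less than $\mu$ for large $n$. Hence some $s\in\cB_n$ lies outside this set, and for it
$$
{\sum}'|c_j|^2|e^{i\la_js}-1|^2\ge v(A')\ge1 .
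$$
Since $s\in\cB_n$, we have $|s|\le\eta$, and the sum of $|c_j||e^{i\la_js}-1|$ over $A_{n,1},\dots,A_{n,\ell-1}$ is at most $\eta$.

\smallskip
After $L$ steps, and for large $n$, the polynomials $A_{n,L},\dots,A_{n,1}$ form adjacent contracting blocks at the top of $P_{n,L}$. Proposition \ref{P:blocks} gives $|\bbE[e^{iP_{n,L}}]|<\ve/2$, which contradicts \eqref{dust}.
\end{proof}

\section{Local limit theorems}

\subsection{A decoupling lemma}
Let $R\ge1$, and let $W$ be a lacunary sum with $V=V(W)\ge2R+2$. Let $k$ be the largest index with $\sum_{j>k}|a_j|^2\ge R$. Put $\La=\la_{k+1}$, and let $W'$ consist of the terms with $j\le k$. Then $V(W')\ge V/2$, and consequently $\La\ge q^{V/2}$.

For fixed $x$, the function $W^x(y)=W(x+y/\La)$ is a lacunary sum with $R\le V(W^x)\le R+1$. Let $\mu_x$ be the law of $W^x(y)-W'(x)$ when $y$ has density $K$. By Lemma \ref{L:mom}(ii),
\begin{equation}\label{four}
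\int|z|^4d\mu_x(z)\le CR^2 .
\end{equation}
For $g\in\cH$ define
$$
g_x(z)=\int g(z+z')\,d\mu_x(z'),\qquad \Psi_t(x)=\int e^{it\cdot z}d\mu_x(z).
$$
Thus $\widehat{g_x}(t)=\hat g(t)\Psi_t(x)$.

\begin{lemma}\label{L:dec}
Fix $T,R\ge1$ and $p\in\{1,2\}$. If $g\in\cH$ and $\hat g$ is supported in $\{|t|\le T\}$, then
$$
|\bbE[g(W)]|\le C_TV^{-d/(2p)}\Big(\sup_x\|g_x\|_p+o(1)\|g\|_p\Big).
$$
Here $C_T$ does not depend on $R$, and $o(1)\to0$ as $V\to\infty$, uniformly in $W$ and $g$.
\end{lemma}
\begin{proof}
Fix $\psi\in\cH$ with $\hat\psi=1$ on $\{|t|\le T\}$ and $\hat\psi=0$ outside $\{|t|\le2T\}$. Since $g=g*\psi$, we have $\|g\|_\infty\le C_T\|g\|_p$. Also $M_\La(g\circ W)(x)=g_x(W'(x))$. So by \eqref{local},
\begin{equation}\label{first}
|\bbE[g(W)]|\le\big(\bbE|g_x(W'(x))|^p\big)^{1/p}+C_Tq^{-V/2}\|g\|_p .
\end{equation}
Fix $\ve\in(0,1)$. In this proof ``bounded'' means bounded in terms of $q,T,R,\ve$.

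\smallskip
\emph{Step 1: for $|t|\le2T$, the function $\Psi_t$ is uniformly within $\ve$ of a function of bounded norm in $\cA$.} We have
$$
\Psi_t=e^{-it\cdot W'}M_\La(e^{it\cdot W}).
$$
Deleting the terms with $j\le k-m$ from both $W$ and $W'$ changes this function by at most $CTq^{-m}$. This is less than $\ve$ for a bounded $m$. After the deletion, $\|e^{-it\cdot W'}\|_\cA\le e^{2Tm}$. Write what is left of $t\cdot W$ as $P'+P''$, where $P''$ consists of the terms with $j>k$ and $|ta_j|\le\delta$. Then $P'$ has at most $m+4T^2(R+1)/\delta^2$ terms. By \eqref{wiener},
$$
\|M_\La e^{i(P'+P'')}\|_\cA\le\|e^{iP'}\|_\cA\,[e^{iP''}]_\La ,
$$
and this is bounded by Proposition \ref{P:small}.

\smallskip
\emph{Step 2: a partition of unity.} By \eqref{four}, the maps $t\mapsto\Psi_t(x)$ are $C\sqrt R$-Lipschitz. So there is a net $t_1,\dots,t_\nu$ of bounded size in $\{|t|\le2T\}$ such that each $\Psi_t$ with $|t|\le2T$ is uniformly within $\ve$ of some $\Psi_{t_\ell}$. Let $F=(F_1,\dots,F_\nu)$ be the corresponding approximants from Step 1. The map $F$ takes values in the closed polydisc of radius $2$ in $\bbC^\nu$.

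On this polydisc take a finite continuous partition of unity $(\rho_\alpha)$ whose supports have diameter at most $\ve$. By the Weierstrass theorem there are real algebraic polynomials $\tilde\rho_\alpha$, in the real and imaginary parts of the coordinates, with $\tilde\rho_\alpha\ge\rho_\alpha$ and $\sum\tilde\rho_\alpha\le2$ on the polydisc. These choices depend only on $\nu$ and $\ve$. The functions $G_\alpha=\tilde\rho_\alpha\circ F$ therefore satisfy
$$
G_\alpha\ge\rho_\alpha\circ F,\qquad\sum_\alpha G_\alpha\le2,\qquad\sum_\alpha\|G_\alpha\|_\cA\le A,
$$
where $A$ is bounded. Discard those $\alpha$ for which $\rho_\alpha\circ F$ vanishes identically. For the others choose $x_\alpha$ with $\rho_\alpha(F(x_\alpha))>0$. If $\rho_\alpha(F(x))>0$, then $|\Psi_t(x)-\Psi_t(x_\alpha)|\le5\ve$ for all $|t|\le2T$.

\smallskip
\emph{Step 3: freezing $\mu_x$.} Let $\chi(z)=(1+|z|)^{-3}$, which is integrable since $d\le2$. Suppose that $\rho_\alpha(F(x))>0$. Fourier inversion gives $|\psi_x-\psi_{x_\alpha}|\le C_T\ve$. By \eqref{four}, both $|\psi_x(z)|$ and $|\psi_{x_\alpha}(z)|$ are at most $C_{T,R}(1+|z|)^{-4}$. Hence $|\psi_x-\psi_{x_\alpha}|\le C_{T,R}\,\ve^{1/4}\chi$. Since
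$$
g_x=g_{x_\alpha}*\psi+g*(\psi_x-\psi_{x_\alpha}),
$$
we obtain $|g_x|\le h_\alpha*\chi$, where $h_\alpha=C_T|g_{x_\alpha}|+C_{T,R}\,\ve^{1/4}|g|$. By Jensen's inequality, $|g_x|^p\le Ch_\alpha^p*\chi$.

Summing Corollary \ref{C:conc}(i) over a covering of $\bbR^d$ by unit balls, we get, uniformly in $z$,
$$
\bbE[G_\alpha\chi(W'-z)]\le CV^{-d/2}\big(\bbE[G_\alpha]+\|G_\alpha\|_\cA V^{-1/2}\big).
$$
Therefore
$$
\bbE|g_x(W'(x))|^p\le C\sum_\alpha\bbE\big[G_\alpha\,(h_\alpha^p*\chi)(W')\big]\le CV^{-d/2}\big(2+AV^{-1/2}\big)\max_\alpha\|h_\alpha\|_p^p .
$$
For $V\ge A^2$ the factor in parentheses is at most $3$. As $\ve$ is arbitrary, the lemma follows from \eqref{first}.
\end{proof}

\subsection{Frequencies away from the origin}
\begin{proposition}\label{P:away}
Let $f\in\cH$ be such that $\hat f$ vanishes near $0$. For every weight, uniformly over lacunary sums $W$,
$$
\sup_u|\bbE[f(W-u)]|=o(V^{-d/2})\qquad\text{as }V=V(W)\to\infty .
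$$
\end{proposition}
\begin{proof}
Choose $T\ge1$ so that $\hat f$ is supported in $\Gamma=\{1/T\le|t|\le T\}$. Put $U(u)=\bbE[f(W+u)]$. This is a Schwartz function, because $W$ is bounded.

\smallskip
\emph{The $L^2$ norm of $U$.} Apply Proposition \ref{P:qual}, with the weight $K$, to the polynomials $t\cdot W^x$. It gives $|\Psi_t(x)|\le\ve_R$ for all $t\in\Gamma$ and all $x$, where $\ve_R$ does not depend on $W$ and tends to $0$ as $R\to\infty$. So if $\hat g$ is supported in $\Gamma$, then $\|g_x\|_2\le\ve_R\|g\|_2$ by Plancherel's theorem. We use Lemma \ref{L:dec} with $p=2$, letting first $V$ and then $R$ tend to infinity. It follows that
$$
|\bbE[g(W)]|\le o(V^{-d/4})\|g\|_2,
$$
uniformly over such $g\in\cH$. Take $g(z)=\int f(z+u)\overline{U(u)}du$. Then $\bbE[g(W)]=\|U\|_2^2$ and $\|g\|_2\le\|f\|_1\|U\|_2$. Hence $\|U\|_2=o(V^{-d/4})$.

\smallskip
\emph{The $L^1$ norm of $U$, for the weight $K$.} Let $z_0$ be as in Lemma \ref{L:mom}(ii), and let $m\ge1$. We use the Cauchy--Schwarz inequality on the ball $|u+z_0|\le2m\sqrt V$ and Markov's inequality outside it. This gives
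$$
\|U\|_1\le C(m\sqrt V)^{d/2}\|U\|_2+Cm^{-4}\|f\|_1+\int_{|z|>m\sqrt V}|f| .
$$
Letting first $V$ and then $m$ tend to infinity, we see that $\|U\|_1\to0$, uniformly in $W$.

\smallskip
\emph{The supremum of $U$.} Return to a general weight, and let $g=f(\cdot-u)$. Up to a translation, $g_x$ is the function $U$ associated with the lacunary sum $W^x$ and the weight $K$. Since $V(W^x)\ge R$, the previous step gives $\|g_x\|_1\le\ve_R'$. Here $\ve'_R$ does not depend on $W$, $x$ or $u$, and tends to $0$ as $R\to\infty$. Now Lemma \ref{L:dec} with $p=1$ gives
$$
\sup_u|\bbE[f(W-u)]|\le C_TV^{-d/2}(\ve_R'+o(1)),
$$
and $R$ is arbitrary.
\end{proof}

\subsection{Proof of Theorems \ref{T:LLT} and \ref{T:fine}}
Rescaling $x$, we may assume that $\la_1\ge1$, so that $V(W_N)=V_N$. We may also assume that $g\ge0$. The density of $\bbP_I$ lies between two non-negative smooth compactly supported functions with integrals arbitrarily close to $1$. So it suffices to treat a weight in place of $\bbP_I$.

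It also suffices to treat test functions in $\cH$, by the usual sandwich argument, which we recall. Given $\ve>0$, choose a continuous compactly supported $g_1\ge0$ such that $\int(g_1-g)<\ve$ and $g_1-g$ has a positive lower bound on the support of $g$. Convolving $g_1$ with a concentrated probability density in $\cH$ gives $g^+\in\cH$ with $g^+\ge g$ and $\int(g^+-g)<\ve$. Let $h\in\cH$ be such a majorant of $(g^+-g)\one_{\{|z|\le m\}}$, and put $g^-=(1-|z|^2/m^2)g^+-h$. Then $g^-\in\cH$ and $g^-\le g$, and $\int(g^+-g^-)<3\ve$ for large $m$.

So let $g\in\cH$ and $0<r\le1$. By Fourier inversion,
\begin{equation}\label{inv}
r^{-d}\,\bbE\left[g\Big(\frac{W_N-u}r\Big)\right]=(2\pi)^{-d}\int\hat g(rt)e^{-it\cdot u}\,\bbE[e^{it\cdot W_N}]\,dt .
\end{equation}
We have $\hat g(rt)=\int g+O_g(|t|)$. By Corollary \ref{C:small}, the region $|t|\le\delta$ contributes
\begin{equation}\label{main}
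(\pi V_N)^{-d/2}e^{-|u|^2/V_N}\int g+O_g\big(V_N^{-(d+1)/2}\big).
\end{equation}

For Theorem \ref{T:LLT} take $r=1$. Write $g=g_0+f$ in $\cH$, where $\hat g_0$ is supported in $\{|t|\le\delta\}$ and $\hat f$ vanishes near $0$. Then $\int g_0=\int g$. Apply \eqref{main} to $g_0$ and Proposition \ref{P:away} to $f$.

For Theorem \ref{T:fine}, the rest of the integral in \eqref{inv} is over $\delta\le|t|\le C_g/r$, and $C_g/r\le\exp(N^{1/5})$ for large $N$. By Proposition \ref{P:quant} with $b=\delta\inf|a_j|$, this part is $O\big(\exp(dN^{1/6}-c_bN^{1/5})\big)$. This is $o(V_N^{-d/2})$, since $V_N\le N$. \qed

\medskip
We also record a uniform upper bound on small scales.

\begin{corollary}\label{C:fine}
Let $d=2$. Let $W$ be a lacunary sum with $|a_j|\ge b>0$ and with exactly $m\ge1$ frequencies in $[1,\infty)$. If $\exp(-m^{1/6})\le r\le1$ and $0\le F\in\cA$, then for all $u\in\bbC$,
$$
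\bbE\big[F\,\one_{\{|W-u|\le r\}}\big]\le C_b\,\frac{r^2}m\big(\bbE[F]+\|F\|_\cA\,m^{-1/2}\big).
$$
\end{corollary}
\begin{proof}
Bound the indicator by $\Phi((W-u)/r)$. The left side is then at most $Cr^2\int_{|t|\le\delta/r}|\bbE[Fe^{it\cdot W}]|dt$. Use Corollary \ref{C:small} for $|t|\le\delta$ and Proposition \ref{P:quant} for $|t|>\delta$.
\end{proof}

\section{Applications: recurrence in the plane}

\subsection{A criterion for full measure}
\begin{lemma}\label{L:BC}
Let $A_n\subset\bbR$ be measurable, let $0\le\beta_n\le1$, and let $c>0$. Suppose that for every interval $I$ there is $n_0$ such that $Z_N=\sum_{n_0\le n\le N}\beta_n\one_{A_n}$ satisfies $\bbE_I[Z_N]\to\infty$ and, for large $N$, $(\bbE_I[Z_N])^2\ge c\,\bbE_I[Z_N^2]$. Then almost every $x$ belongs to infinitely many $A_n$.
\end{lemma}
\begin{proof}
By the Paley--Zygmund inequality, $\bbP_I(Z_N\ge\bbE_I[Z_N]/2)\ge c/4$ for large $N$. Since $Z_N$ is non-decreasing, $\bbP_I(\limsup A_n)\ge c/4$. This holds for every $I$, so the complement of $\limsup A_n$ has no Lebesgue density points.
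\end{proof}

We need upper bounds whose constants do not depend on $I$. For this we map $I$ affinely onto $[0,1]$. This multiplies the frequencies by $|I|$ and rotates the coefficients, but it changes neither $q$ nor $|a_j|$. We fix, once and for all, a weight with $w\ge1/2$ on $[0,1]$, so that $\bbP_{[0,1]}\le2\bbP$. In the two proofs below only $n_0$ depends on $I$.

\subsection{Proof of Theorem \ref{T:rec} and Corollary \ref{C:rad}}
Fix $z\in\bbC$ and $0<r\le1$. Let $A_n=\{|S_n-z|<r\}$ and $\beta_n=|a_n|^2$. By Theorem \ref{T:LLT}, $\bbP_I(A_n)\sim r^2/V_n$. Since $\beta_n=V_n-V_{n-1}\le1$ and $V_n\to\infty$, for any fixed large $n_0$ we have
$$
\bbE_I[Z_N]\sim r^2\sum_{n_0\le n\le N}\frac{\beta_n}{V_n}\sim r^2\log V_N .
$$
After the change of variable, take $n_0$ so large that $\la_n\ge1$ and $V(S_n)\ge V_n/2$ for $n\ge n_0$. For $m\ge n\ge n_0$, apply Corollary \ref{C:conc}(ii) to $W'=S_n$ and $W''=S_m-S_n$. It gives
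$$
\bbP_I(A_n\cap A_m)\le\frac{C}{V_n(1+V_m-V_n)}.
$$
Comparison with an integral shows that $\sum_{m=n}^N\beta_m/(1+V_m-V_n)\le1+\log(1+V_N)$. So $\bbE_I[Z_N^2]\le C\log^2V_N$ for large $N$, with $C$ depending only on $q$. By Lemma \ref{L:BC}, almost every $x$ belongs to infinitely many $A_n$. The theorem follows by letting $z$ and $r$ run over countable dense sets.

For the corollary put $\rho_N=1-1/\la_N$. Then
$$
|f(\rho_Ne^{ix})-S_N(x)|\le\sum_{j\le N}|a_j|q^{j-N}+\sum_{j>N}|a_j|\exp(-q^{j-N}),
$$
which tends to $0$ because $a_j\to0$. \qed

\subsection{Proof of Theorem \ref{T:test}}
Constants may now also depend on $\inf|a_j|$. Suppose first that $\sum r_n^2/n<\infty$. Then $r_n\to0$, and we may replace $r_n$ by $\max(r_n,1/n)$. By Theorem \ref{T:fine}, $\bbP_I(|S_n-z|<r_n)=O(r_n^2/n)$, and the Borel--Cantelli lemma applies.

Now suppose that the series diverges. We may assume that $r_n\le1$. By the first part, for almost every $x$ the inequality $|S_n(x)-z|<1/\log(n+2)$ holds only finitely often. So we may also assume that $r_n\ge1/\log(n+2)$. Put
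$$
A_n=\{|S_n-z|<r_n\},\qquad p_n=r_n^2/n .
$$
By Theorem \ref{T:fine}, $\bbP_I(A_n)\sim r_n^2/V_n\ge p_n$. We will prove that
\begin{equation}\label{pair}
\bbP_I(A_n\cap A_{n+m})\le Cp_n\big(p_m+m^{-4/3}\big)\qquad(n\ge n_0,\ m\ge1),
\end{equation}
with $C$ independent of $I$. Take $\beta_n=1$. Summing \eqref{pair} gives $\bbE_I[Z_N^2]\le\bbE_I[Z_N]+C(\sum_{n\le N}p_n)^2$ for large $N$, and then Lemma \ref{L:BC} completes the proof.

Make the change of variable above. Take $n_0$ large, so that in particular at least $n/2$ of the frequencies of $S_n$ lie in $[1,\infty)$ for $n\ge n_0$.

\smallskip
\emph{The case $m\ge(\log n)^{1/3}$.} Divide $[0,1]$ into $\La=\lceil\la_n/r_n\rceil$ equal intervals. On each of them $S_n$ varies by at most $r_n/\ka$. So the intervals which meet $A_n$ are contained in $\{|S_n-z|\le(1+1/\ka)r_n\}$. By Corollary \ref{C:fine}, their total length is at most $Cp_n$.

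Let $J$ be one of these intervals, and map it affinely onto $[0,1]$. The frequencies become $\la_j/\La$. Since $\La\le2\la_n\log(n+2)$, at least $m-O(\log\log n)\ge m/2$ of the frequencies of $S_{n+m}$ are now in $[1,\infty)$. Moreover $n\le\exp(m^3)$, so for large $n_0$,
$$
r_{n+m}\ge1/\log(n+m+2)\ge\exp(-(m/2)^{1/6}).
$$
Corollary \ref{C:fine} gives $\bbP_J(A_{n+m})\le Cr_{n+m}^2/m\le Cp_m$. Summing over $J$ proves \eqref{pair}.

\smallskip
\emph{The case $m<(\log n)^{1/3}$.} Put
$$
\rho=\max(r_n,m^{-1/6}),\qquad F=\Phi\big((S_{n+m}-S_n)/\rho\big).
$$
Then $F\ge1$ on $A_n\cap A_{n+m}$. By Fourier inversion and \eqref{wiener}, $\|F\|_\cA\le Ce^{m/\rho}\le Cn^{1/4}$. Since $\rho\ge\exp(-m^{1/6})$, Corollary \ref{C:fine} applies to $S_{n+m}-S_n$ and discs of radius $\rho$. Together with the rapid decay of $\Phi$, it gives $\bbE[F]\le C\rho^2/m$. Finally we apply Corollary \ref{C:fine} to $S_n$ with this $F$:
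$$
\bbP_I(A_n\cap A_{n+m})\le2\,\bbE[F\one_{A_n}]\le Cp_n\Big(\frac{\rho^2}m+n^{-1/4}\Big).
$$
Here $\rho^2/m\le p_m+m^{-4/3}$ because $r_n\le r_m$, and $n^{-1/4}\le m^{-4/3}$ for large $n_0$. This proves \eqref{pair}. \qed

\end{document}
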